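\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\lay}{lay}
\DeclareMathOperator{\sli}{sl}

\title{An asymptotic Sperner theorem for $G$-independent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q(G)$ be the family of independent sets of a graph $G$, ordered by inclusion. We determine the width of $Q(G)$ asymptotically for all graphs whose independence number is linear in the number of vertices. Among the functions on $Q(G)$ that increase by at least $1$ whenever a vertex is added, take one of least variance $\sigma^2$. We prove that a unit slice of this function is an antichain of asymptotically maximum size. For graphs of maximum degree at most $5$ the width is $(1+o(1))|Q(G)|/\sqrt{2\pi\sigma^2}$, which tells us precisely when the largest layer is asymptotically optimal. It is not optimal for the square torus. This disproves a conjecture of Falgas-Ravry on vertex-transitive graphs, even in asymptotic form.
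\end{abstract}

\section{Introduction}

\subsection{The $G$-independent hypercube and its width}

Let $G$ be a graph on $n$ vertices. Following Falgas-Ravry~\cite{FR}, we call the family $Q(G)$ of its independent sets, ordered by inclusion, the \emph{$G$-independent hypercube}. The members of a given size form a \emph{layer}. We write $\lay(G)$ for the size of a largest layer, and $s(G)$ for the \emph{width} of $Q(G)$, that is, the size of a largest antichain. Clearly $s(G)\geq\lay(G)$, and Sperner's theorem~\cite{Sperner} says that equality holds when $G$ has no edges.

\begin{problem}[\cite{FR}; see also \cite{Markstrom}]\label{problem}
Determine $s(G)$.
\end{problem}

The case of the path $P_n$ arose in work of Cohen, Fachini and K\"orner~\cite{CFK}. Falgas-Ravry proved that $s(P_n)=O(\lay(P_n))$. He extended this to sequences of graphs satisfying five conditions on the sizes of independent sets and on the number of ways to extend them. The first of these conditions forces the independence number to be linear in $n$. He asked when $s(G)=\lay(G)$, and whether his five conditions imply $s(G)=(1+o(1))\lay(G)$. He also proposed the following.

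\begin{conjecture}[\cite{FR}]\label{conj}
Every vertex-transitive graph $G$ satisfies $s(G)=\lay(G)$.
\end{conjecture}

We solve Problem~\ref{problem} asymptotically under the sole assumption that the independence number is linear. This covers all bipartite graphs, all planar graphs and all graphs with $O(n)$ edges. Sperner's theorem turns out to survive, provided the size of a set is replaced by a better measure of its height.

\subsection{Height functions}

Throughout, probabilities and expectations refer to a uniformly random set $A\in Q(G)$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$.

\begin{definition}
A \emph{height function} is a map $f:Q(G)\to\mathbb{R}$ with $f(A+v)\geq f(A)+1$ whenever $v\notin A$ and $A+v\in Q(G)$. Let $\sigma^2(G)$ be the least variance of a height function. By strict convexity it is attained by a unique height function $f_G$ of mean zero. A \emph{slice} is a family $\{A:\ t\leq f_G(A)<t+1\}$ with $t\in\mathbb{R}$, and $\sli(G)$ is the size of a largest slice.
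\end{definition}

Every slice is an antichain, so $s(G)\geq\sli(G)$. The size $|A|$ is a height function, so $\sigma^2(G)\leq\Var|A|$.

Height functions of least variance are classical in Sperner theory, where they are called optimal representations. Alekseev~\cite{Alekseev} proved that for a fixed poset $P$ which is not an antichain, the power $P^t$ has width $(1+o(1))|P|^t/\sqrt{2\pi t\sigma^2(P)}$; see also Engel~\cite{Engel86,Engel97}. This is the closest earlier result. It settles Problem~\ref{problem} asymptotically for disjoint unions of copies of a fixed graph, and its proof depends on the independence of the factors. A general graph offers no such product structure, and a random independent set may have long-range correlations and several distinct phases.

\subsection{Results and structure of the paper}

In our statements $n$ tends to infinity along an arbitrary set of integers.

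\begin{theorem}\label{main}
Let $\alpha>0$, and let $G_n$ be an $n$-vertex graph with an independent set of size at least $\alpha n$. Then the following hold.
\begin{enumerate}[(i)]
\item $s(G_n)=(1+o(1))\sli(G_n)$.
\item $s(G_n)\geq(1-o(1))|Q(G_n)|/\sqrt{2\pi\sigma^2(G_n)}$, and both sides have order $|Q(G_n)|/\sqrt n$.
\item Let $\mathcal{A}_n$ be an antichain of size $(1-o(1))s(G_n)$. Then the family of independent sets strictly containing a member of $\mathcal{A}_n$ differs from $\{A:\ f_{G_n}(A)>0\}$ in $o(|Q(G_n)|)$ members.
\end{enumerate}
\end{theorem}

We do not claim the order of magnitude in (ii) as the novelty: Daykin and Frankl~\cite{DF} proposed a lower bound of that order for all convex set families. The content of the theorem is the sharp constant, together with the location of all nearly largest antichains.

When distant vertices are nearly independent, the bound in (ii) is attained.

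\begin{theorem}\label{small degree}
Let $G_n$ be an $n$-vertex graph of maximum degree at most $5$.
\begin{enumerate}[(i)]
\item We have
\[
s(G_n)=(1+o(1))\frac{|Q(G_n)|}{\sqrt{2\pi\sigma^2(G_n)}}=(1+o(1))\sqrt{\frac{\Var|A|}{\sigma^2(G_n)}}\,\lay(G_n).
\]
In particular $s(G_n)=O(\lay(G_n))$, and $s(G_n)=(1+o(1))\lay(G_n)$ if and only if $\Var|A|=(1+o(1))\sigma^2(G_n)$.
\item Suppose that for every $k$ the distribution of the rooted ball of radius $k$ about a random vertex of $G_n$ converges. Then $\sqrt n\,s(G_n)/|Q(G_n)|$ converges, and its limit depends only on the limiting distributions.
\item If the maximum degree is at most $2$, then $\sigma^2(G_n)=\Var|A|$, and hence $s(G_n)=(1+o(1))\lay(G_n)$.
\end{enumerate}
\end{theorem}

The criterion in (i) fails for some of the most familiar vertex-transitive graphs. Write $C_m\square C_m$ for the square torus. Write $C_n^3$ for the cube of the cycle, in which vertices at cyclic distance at most $3$ are adjacent.

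\begin{theorem}\label{transitive}
There is $c>0$ such that $s(G)\geq(1+c)\lay(G)$ whenever $G$ is a sufficiently large square torus or a sufficiently large cube of a cycle. Moreover, $s(G)/\lay(G)$ is unbounded over vertex-transitive graphs.
\end{theorem}

So Conjecture~\ref{conj} is false, and cannot be repaired by a constant factor. It is stated in~\cite{FR}, with the calculations omitted, that fixed powers of cycles satisfy the five conditions. Granting this, $C_n^3$ also gives a negative answer to the asymptotic question above.

Section~\ref{sec:prelim} sets up flows in $Q(G)$ and proves the inequalities we need about them. Theorem~\ref{main} is proved in Section~\ref{sec:main}, Theorem~\ref{small degree} in Section~\ref{sec:small} and Theorem~\ref{transitive} in Section~\ref{sec:transitive}. Section~\ref{sec:conclusion} contains some remarks and a question.

\section{Preliminaries}\label{sec:prelim}

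\subsection{Flows in the $G$-independent hypercube}

Write $Q=Q(G)$. A vertex $v\notin A$ is \emph{free} for $A$ if $A+v\in Q$, and $\fr(A)$ is the set of free vertices. A pair $(A,v)$ with $v\in\fr(A)$ is an \emph{arc} from $A$ to $A+v$, in \emph{direction} $v$. We write $J_v(A)$ for the value of an arc function $J$ on this arc. A \emph{flow} is a non-negative arc function.

For functions on $Q$ and for arc functions we use the inner products
\[
\ip{g}{h}=\E[gh],\qquad \ip{J}{K}=\E\sum_{v\in\fr(A)}J_v(A)K_v(A),
\]
and the associated norms $\|\cdot\|$. The \emph{gradient} of $h$ is $\nabla_vh(A)=h(A+v)-h(A)$. Its adjoint is the net inflow
\[
\delta J(A)=\sum_{v\in A}J_v(A-v)-\sum_{v\in\fr(A)}J_v(A).
\]
Define the \emph{value} of a flow to be $\Phi(J)=2\ip{J}{1}-\|\delta J\|^2$. Expanding the square gives
\begin{equation}\label{eq:variation}
\Phi(J+K)=\Phi(J)+2\ip{K}{1-\nabla\delta J}-\|\delta K\|^2 .
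\end{equation}
Since $\nabla f_G\geq1$, every flow $J$ satisfies
\begin{equation}\label{eq:duality}
\|f_G-\delta J\|^2=\sigma^2(G)-2\ip{J}{\nabla f_G}+\|\delta J\|^2\leq\sigma^2(G)-\Phi(J).
\end{equation}
So $\Phi(J)\leq\sigma^2(G)$, and a flow of nearly this value nearly determines $f_G$. Flows also bound antichains, by the following standard cut argument.

\begin{lemma}\label{cut}
Let $K$ be a flow and $\mathcal{A}$ an antichain. Let $U$ be the family of members of $Q$ strictly containing a member of $\mathcal{A}$. Then
\[
\frac{1}{|Q|}\sum_{A\in\mathcal{A}}\ \sum_{v\in\fr(A)}K_v(A)\leq\E[\one_U\,\delta K].
\]
\end{lemma}
\begin{proof}
The right-hand side equals $\ip{K}{\nabla\one_U}$. We have $\nabla\one_U\geq0$ on all arcs, and $\nabla\one_U=1$ on arcs leaving a member of $\mathcal{A}$.
\end{proof}

We next need an identity of Bochner type; for similar identities see~\cite{BCDP}. Define an operator $\mathsf N$ on arc functions by
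\[
(\mathsf NJ)_v(A)=\sum_{u\in\fr(A),\ u\sim v}J_u(A).
\]
Its norm is at most the maximum degree of $G$. If $u$ and $v$ are distinct, non-adjacent and free for $A$, put $\nabla_uJ_v(A)=J_v(A+u)-J_v(A)$.

\begin{lemma}\label{bochner}
Every arc function $J$ satisfies
\begin{equation}\label{eq:graddiv}
\nabla_v\delta J(A)=2J_v(A)+(\mathsf NJ)_v(A)+\sum_{u\in A}\nabla_vJ_u(A-u)-\sum_{u\in\fr(A+v)}\nabla_vJ_u(A)
\end{equation}
and
\begin{equation}\label{eq:bochner}
\|\delta J\|^2=2\|J\|^2+\ip{J}{\mathsf NJ}+\E\sum_{(u,v)}\nabla_uJ_v(A)\,\nabla_vJ_u(A),
\end{equation}
where $(u,v)$ ranges over ordered pairs of distinct non-adjacent vertices of $\fr(A)$.
\end{lemma}
\begin{proof}
The set $\fr(A)$ is the disjoint union of $\{v\}$, the neighbours of $v$ in $\fr(A)$, and $\fr(A+v)$. Subtracting $\delta J(A)$ from $\delta J(A+v)$ therefore gives~\eqref{eq:graddiv}. To obtain~\eqref{eq:bochner}, take the inner product with $J$ and replace $A$ by $A+u$ in the terms coming from the first sum.
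\end{proof}

\subsection{A directed Poincar\'e inequality}

Write $x_+=\max(x,0)$. The next lemma says that a function which is nearly a height function on average is close to a genuine one. It is a form of the directed Poincar\'e inequality of Fei and Ferreira Pinto~\cite{FF} for the hypercube, and the sign observation in the proof is taken from that line of work. We include the proof because we shall reuse its construction.

\begin{lemma}\label{poincare}
For every graph $G$ and every $h_0:Q\to\mathbb{R}$ there is a height function $f$ with $\|f-h_0\|\leq\|(1-\nabla h_0)_+\|/\sqrt2$. In particular,
\begin{equation}\label{eq:repair}
\sigma(G)\leq\|h_0\|+\|(1-\nabla h_0)_+\|/\sqrt2 .
\end{equation}
\end{lemma}
\begin{proof}
For $\eta>0$, let $h$ minimise $\|h-h_0\|^2+\eta^{-1}\|(1-\nabla h)_+\|^2$, and put $J=\eta^{-1}(1-\nabla h)_+$. The first-order condition is $h-h_0=\delta J$.

The flow $J$ is a non-increasing function of $\nabla h$, and $\nabla_u\nabla_vh=\nabla_v\nabla_uh$. So $\nabla_uJ_v$ and $\nabla_vJ_u$ never have opposite signs. Thus \emph{every individual term on the right of~\eqref{eq:bochner} is non-negative}, and in particular $2\|J\|^2\leq\|\delta J\|^2$. Since $\nabla h<1$ wherever $J>0$,
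\[
\|\delta J\|^2=\ip{J}{\nabla h-\nabla h_0}\leq\ip{J}{(1-\nabla h_0)_+}\leq\|\delta J\|\,\|(1-\nabla h_0)_+\|/\sqrt2 .
\]
Hence $\|h-h_0\|$ satisfies the claimed bound, and $\|J\|$ stays bounded as $\eta\to0$. It follows that $(1-\nabla h)_+=\eta J\to0$, so any limit point of the functions $h$ will do for $f$.
\end{proof}

Take $h_0=0$, and note that $\|1\|^2=\E|\fr(A)|=\E|A|\leq n/2$. We find that every graph satisfies
\begin{equation}\label{eq:quarter}
\sigma^2(G)\leq n/4.
\end{equation}

\subsection{Smoothing}

The operator $L=-\delta\nabla$ generates the \emph{Glauber dynamics} on $Q$. Each vertex has a Poisson clock of rate $1$; when it rings, the vertex is removed if present and added if free. Put $P_t=e^{tL}$.

The arcs in direction $v$ are indexed by $Q(G-N[v])$, where $N[v]$ is the closed neighbourhood of $v$. Let $\Lambda$ act on arc functions by applying the Glauber generator of $G-N[v]$ to $J_v$, for each $v$, and put $S_t=e^{t\Lambda}$. Both $P_t$ and $S_t$ are symmetric Markov operators. Note that $\ip{J}{-\Lambda J}=\E\sum_{(u,v)}(\nabla_uJ_v)^2$.

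\begin{lemma}\label{smooth}
Let $G$ have maximum degree at most $\Delta$, and let $t>0$. For all arc functions $J$ and all $h:Q\to\mathbb{R}$,
\begin{enumerate}[(i)]
\item $\|\delta J\|^2\leq(\Delta+2)\|J\|^2+\ip{J}{-\Lambda J}$;
\item $\|\delta S_tJ\|^2\leq(\Delta+2+1/t)\|J\|^2$;
\item $\|\nabla P_th-S_t\nabla h\|\leq2(\Delta+2)\sqrt t\,\|h\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{eq:bochner} by the Cauchy--Schwarz inequality. Part (ii) follows from (i) by diagonalising $\Lambda$ and using $xe^{-2tx}\leq1/t$ for $x\geq0$. In the same way, $\|\nabla P_rh\|^2=\ip{P_rh}{-LP_rh}\leq\|h\|^2/r$ for $r>0$.

If $J=\nabla h$ then $\nabla_vJ_u=\nabla_uJ_v$, so~\eqref{eq:graddiv} reads
\begin{equation}\label{eq:commute}
\nabla Lh=(\Lambda-2-\mathsf N)\nabla h.
\end{equation}
Therefore
\[
\nabla P_th-S_t\nabla h=-\int_0^tS_{t-r}(2+\mathsf N)\nabla P_rh\,dr .
\]
The integrand has norm at most $(\Delta+2)\|h\|/\sqrt r$, which gives (iii).
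\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Dissection into cells of bounded degree}

We use the algorithm of Kleitman and Winston~\cite{KW}. Fix an ordering of $V(G)$ and an integer $D\geq1$. Given $A\in Q$, start with the graph $G$ and with $T=\emptyset$. As long as the current graph has maximum degree greater than $D$, take its first vertex $v$ of maximum degree. If $v\in A$, add $v$ to $T$ and delete $v$ and its neighbours. Otherwise delete only $v$.

The final set $T=T(A)$ has size at most $n/D$, and it determines the whole run of the algorithm. In particular it determines the final graph $G_T$, which has maximum degree at most $D$. The sets $A$ with $T(A)=T$ are exactly the sets $T\cup A'$ with $A'\in Q(G_T)$. We call this family a \emph{$D$-cell} and identify it with $Q(G_T)$. The $D$-cells partition $Q$. If $D_0\leq D$, then each $D_0$-cell lies inside a $D$-cell.

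Little variance is lost in the dissection.

\begin{lemma}\label{cells}
Every $n$-vertex graph satisfies $\E\,\sigma^2(G_{T(A)})\geq\sigma^2(G)-n/\sqrt D$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma(G)$. Take $h$ and $J$ from the proof of Lemma~\ref{poincare}, with $h_0=0$ and $\eta<1$. Thus $h=\delta J$. Comparing $h$ with $f_G$ in the minimisation gives $\|h\|\leq\sigma$, so $\|J\|\leq\sigma/\sqrt2$. By~\eqref{eq:repair} applied to $h$ we have $\sigma\leq\|h\|+\eta\sigma/2$. Also $\ip{J}{1}\geq\ip{J}{\nabla h}=\|h\|^2$. Hence
\[
\Phi(J)\geq\|h\|^2\geq(1-\eta)\sigma^2 .
\]

Let $J'$ agree with $J$ on arcs inside cells and vanish on all other arcs. Apply~\eqref{eq:bochner} in each cell and average. This expresses $\|\delta J'\|^2$ as the sum of some of the terms in the expansion~\eqref{eq:bochner} of $\|\delta J\|^2$. All those terms are non-negative, so $\|\delta J'\|\leq\|\delta J\|$.

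If the arc from $A-v$ to $A$ joins two different cells, then $v\in T(A)$. So there are at most $|Q|n/D$ such arcs. By the Cauchy--Schwarz inequality and~\eqref{eq:quarter},
\[
\Phi(J')\geq\Phi(J)-2\|J\|\sqrt{n/D}\geq(1-\eta)\sigma^2-n/\sqrt D .
\]
On the other hand, $\Phi(J')$ is the weighted average of the values of $J'$ in the cells. By~\eqref{eq:duality} it is at most $\E\,\sigma^2(G_{T(A)})$. Now let $\eta\to0$.
\end{proof}

The next lemma is the only place where we use the hypothesis on the independence number.

\begin{lemma}\label{crude}
For each $\alpha>0$ there are $D_0$ and $\kappa>0$ with the following property. Let $G$ have an independent set of size at least $\alpha n$. Let $J^0$ be the flow equal to $1$ on arcs inside $D_0$-cells and to $0$ elsewhere. Then
\[
\|\delta J^0\|^2\leq(D_0+2)n\qquad\text{and}\qquad\Prob\Big(\sum_{v\in\fr(A)}J^0_v(A)<\kappa n\Big)=O(e^{-\kappa n}).
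\]
Consequently $\sigma^2(G)=\Omega(n)$ and $s(G)=O(|Q|/\sqrt n)$. The implied constants depend only on $\alpha$.
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{smooth}(i), applied in each cell.

There are at most $\sum_{k\leq n/D_0}\binom nk$ cells, and we choose $D_0$ so that this is at most $2^{\alpha n/3}$. Since $|Q|\geq2^{\alpha n}$, the probability that $G_{T(A)}$ has at most $\alpha n/3$ vertices is at most $2^{-\alpha n/3}$. In any other cell, pick at least $\alpha n/(3D_0^2+3)$ vertices whose closed neighbourhoods in $G_T$ are disjoint. Each of these neighbourhoods misses $A$ with probability at least $2^{-D_0-1}$, conditional on the cell and on the part of $A$ outside that neighbourhood. When it does, its centre is free. The second bound now follows from Chernoff's inequality.

By~\eqref{eq:duality} we have $\sigma^2(G)\geq\max_{x\geq0}\Phi(xJ^0)=\ip{J^0}{1}^2/\|\delta J^0\|^2=\Omega(n)$. Finally, Lemma~\ref{cut} gives $s(G)/|Q|\leq\|\delta J^0\|/(\kappa n)+O(e^{-\kappa n})$.
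\end{proof}

\subsection{Strategy}

Write $B_k(v)$ for the ball of radius $k$ about $v$. If the maximum degree is at most $\Delta$, it has at most $b_k=(\Delta+1)^k$ vertices.

\begin{definition}
An arc function $J$ is \emph{$k$-local} if $J_v(A)$ depends only on the isomorphism type of the triple $(G[B_k(v)],\,v,\,A\cap B_k(v))$. For $R\geq1$, let $\mathcal{J}_R(G)$ be the set of $R$-local flows with values in $[0,R]$.
\end{definition}

Let $J\in\mathcal{J}_R(G)$. Then $\delta J$ is a sum over vertices $u$ of terms of absolute value at most $R$, the term for $u$ being determined by $A\cap B_R(u)$. Hence
\begin{equation}\label{eq:localgrad}
\nabla\delta J\text{ is $2R$-local, and }|\nabla\delta J|\leq2Rb_R .
\end{equation}

The main step is to show that local flows are nearly optimal. No assumption is made here about correlations in the random set $A$.

\begin{lemma}\label{local}
For all $\Delta$ and $\varepsilon>0$ there is $R$ such that every $n$-vertex graph $G$ of maximum degree at most $\Delta$ has a flow $J\in\mathcal{J}_R(G)$ with $\Phi(J)\geq\sigma^2(G)-\varepsilon n$.
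\end{lemma}

Such a flow does two jobs. Its net inflow approximates $f_G$ and obeys a conditional central limit theorem, which bounds the largest slice from below. After rescaling, the same flow bounds all antichains from above, through Lemma~\ref{cut}. The two bounds match. The central limit argument is Stein's, as applied to conditionally centred random fields by Comets and Jan\v{z}ura~\cite{CJ}.

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{local}]
We drop the index $n$ and write $f=f_G$. Let $\mathcal{A}$ be an antichain of size $(1-o(1))s(G)$, and define $U$ as in Lemma~\ref{cut}. The letter $C$ denotes constants depending only on $\alpha$.

By Lemma~\ref{crude} and~\eqref{eq:quarter}, every subsequence has a further subsequence along which
\[
\frac{\sqrt n\,s(G)}{|Q|}\to w,\qquad\frac{\sqrt n\,\sli(G)}{|Q|}\to\lambda,\qquad\frac{\sigma(G)}{\sqrt n}\to\varsigma>0,
\]
and $(f/\sqrt n,\one_U)$ converges in distribution to some pair $(F,I)$. Here $\lambda\leq w\leq C$. The family $\{|f|<a\sqrt n\}$ is covered by at most $2a\sqrt n+1$ slices, so
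\begin{equation}\label{eq:Fsmall}
\Prob(|F|<a)\leq2a\lambda\qquad\text{for all }a>0.
\end{equation}
In particular $\Prob(F=0)=0$. It therefore suffices to prove that $w=\lambda\geq(2\pi\varsigma^2)^{-1/2}$ and that $I=\one_{\{F>0\}}$ almost surely.

Fix $c\in(0,1/4)$. Put $\varepsilon=c^6$, and fix $D\geq\max(D_0,4/\varepsilon^2)$. Apply Lemma~\ref{local} with parameters $D$ and $\varepsilon/2$ in every $D$-cell, and put zero flow on the arcs between cells. By Lemma~\ref{cells}, the resulting flow $J$ has $\Phi(J)\geq\sigma^2(G)-\varepsilon n$. Put $g=\delta J$, so that $\|f-g\|^2\leq\varepsilon n$ by~\eqref{eq:duality}. Define
\[
X=\frac{g}{\sqrt n},\qquad Y=\frac1n\sum_{v\in\fr(A)}J_v\nabla_vg,\qquad Z=\frac1n\sum_{v\in\fr(A)}J_v .
\]
In what follows, constants implied by $O(\cdot)$ may depend on $c$ and on the test functions used, but not on $n$.

By locality, $Y$ and $Z$ are $O(1)$. Along an arc inside a $D$-cell, $X$ changes by $O(n^{-1/2})$, while $Y$ and $Z$ change by $O(1/n)$. Let $h=h(Y,Z)$ be a bounded Lipschitz function of $Y$ and $Z$, and let $K$ be $J$ or $J^0$. Write $hK$ for the arc function $h(A)K_v(A)$. Since $K$ is bounded and supported inside $D$-cells,
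\begin{equation}\label{eq:product}
\delta(hK)=h\,\delta K+O(1).
\end{equation}

Pass to a further subsequence along which $(f/\sqrt n,\one_U,X,Y,Z)$ converges in distribution, and denote the limit by $(F,I,X,Y,Z)$. Before the limit, $X$ is bounded in $L^2$, and we have $\E Y=\|g\|^2/n$ and $\E Z\leq\ip{J}{\nabla f}/n=\ip{g}{f}/n$. So in the limit,
\begin{equation}\label{eq:moments}
\E(F-X)^2\leq\varepsilon,\qquad|\sqrt{\E Y}-\varsigma|\leq\sqrt\varepsilon,\qquad\E Z\leq C.
\end{equation}

\medskip\noindent\emph{Step 1: given $(Y,Z)$, the limit $X$ is normal with mean $0$ and variance $Y$.}
Let $\varphi(x)=e^{i\theta x}$, and let $h$ be as above. Before the limit, Taylor's theorem gives
\[
\E[X\varphi(X)h]=n^{-1/2}\ip{J}{\nabla(\varphi(X)h)}=\E[Y\varphi'(X)h]+O(n^{-1/2}).
\]
So in the limit the conditional characteristic function $\psi(\theta)=\E[e^{i\theta X}\mid Y,Z]$ satisfies $\psi'(\theta)=-\theta Y\psi(\theta)$. Hence $\psi(\theta)=e^{-Y\theta^2/2}$. In particular $Y\geq0$ almost surely.

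\medskip\noindent\emph{Step 2: $Y$ is close to $Z$.}
If $|h|\leq1$ then $(1+\sqrt\varepsilon\,h)J$ is a flow, so its value is at most $\Phi(J)+\varepsilon n$. By~\eqref{eq:variation} and~\eqref{eq:product}, this says that
\[
2\sqrt\varepsilon\,n\,\E[h\cdot(Z-Y)]\leq\varepsilon n+\varepsilon(\|g\|+O(1))^2 .
\]
Take the limit, and then let $h$ approach the sign of $Z-Y$. We obtain
\begin{equation}\label{eq:YZ}
\E|Y-Z|\leq C\sqrt\varepsilon=Cc^3.
\end{equation}

\medskip\noindent\emph{Step 3: the largest slice.}
By~\eqref{eq:moments} we have $\Prob(|F-X|\geq c^2)\leq c^2$. With~\eqref{eq:Fsmall} this gives
\begin{equation}\label{eq:Xsmall}
\Prob(|X|<a)\leq2a\lambda+Cc^2\qquad\text{for all }a>0.
\end{equation}
Step~1 now has two consequences. First,
\begin{equation}\label{eq:Ysmall}
\Prob(Y\leq2c)\leq2\,\Prob(|X|<\sqrt{2c})\leq C\sqrt c .
\end{equation}
Secondly, where $Y\geq c$, the conditional density of $X$ on $(-c,c)$ is at least $e^{-c/2}(2\pi Y)^{-1/2}$. So
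\begin{equation}\label{eq:W}
W:=\E\big[(2\pi Y)^{-1/2}\one_{\{Y\geq c\}}\big]\leq\frac{e^{c/2}}{2c}\,\Prob(|X|<c)\leq\lambda+Cc .
\end{equation}

\medskip\noindent\emph{Step 4: the antichain.}
Let $\chi(y,z)$ be a Lipschitz function with values in $[0,1]$. We require $\chi=1$ where $y\geq2c$ and $|y-z|\leq c^2$, and $\chi=0$ where $y\leq c$ or $|y-z|\geq2c^2$. By~\eqref{eq:YZ} and~\eqref{eq:Ysmall}, the limit variables satisfy
\begin{equation}\label{eq:chi}
\Prob(\chi(Y,Z)<1)\leq C\sqrt c .
\end{equation}
On the support of $\chi$ we have $z\geq(1-2c)y\geq c/2$. Hence $p=\chi/z$ and $q=(1-\chi)/\kappa$ are bounded, non-negative and Lipschitz. Evaluate them at $(Y,Z)$, and consider the flow
\[
K=\frac1n\,(pJ+qJ^0).
\]
By Lemma~\ref{crude}, the total flow leaving $A$ is at least $\chi+(1-\chi)=1$, except with probability $O(e^{-\kappa n})$. So Lemma~\ref{cut} and~\eqref{eq:product} give
\[
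\frac{\sqrt n\,|\mathcal{A}|}{|Q|}\leq\E[pX\one_U]+\frac{\|q\|\,\|\delta J^0\|}{\sqrt n}+o(1).
\]
Taking the limit and using~\eqref{eq:chi}, we get $w\leq\E[pXI]+Cc^{1/4}$.

Let $\mathcal{E}$ be the event that $I\neq\one_{\{X>0\}}$. Then $XI=X_+-|X|\one_{\mathcal{E}}$. By Step~1,
\[
\E[pX_+]=\E\Big[\frac{\chi\sqrt Y}{Z\sqrt{2\pi}}\Big]\leq\frac{W}{1-2c}.
\]
Together with~\eqref{eq:W}, this yields
\begin{equation}\label{eq:master}
w+\E\big[p|X|\one_{\mathcal{E}}\big]\leq W+Cc^{1/4}\leq\lambda+Cc^{1/4}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The numbers $w,\lambda,\varsigma$ and the law of $(F,I)$ do not depend on $c$. Letting $c\to0$ in~\eqref{eq:master} gives $w=\lambda$.

By H\"older's inequality, $W\geq\Prob(Y\geq c)^{3/2}(2\pi\E Y)^{-1/2}$. Combining this with~\eqref{eq:moments}, \eqref{eq:Ysmall} and~\eqref{eq:W}, and letting $c\to0$, gives $\lambda\geq(2\pi\varsigma^2)^{-1/2}$.

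Finally, \eqref{eq:master} shows that $\E[p|X|\one_{\mathcal{E}}]\leq Cc^{1/4}$. Put $\gamma=c^{1/12}$. By~\eqref{eq:moments}, \eqref{eq:Xsmall} and~\eqref{eq:chi}, outside an event of probability at most $C\gamma$ we have
\[
\chi=1,\qquad Z\leq1/\gamma,\qquad|X|\geq\gamma,\qquad|F-X|<\gamma .
\]
When these hold, $p|X|\geq\gamma^2$, and $F$ has the same sign as $X$. So
\[
\Prob(I\neq\one_{\{F>0\}})\leq C\gamma+Cc^{1/4}/\gamma^2\leq C\gamma,
\]
which tends to zero with $c$.
\end{proof}

\subsection{Local flows}

It remains to prove Lemma~\ref{local}. We choose a radius beyond which the best local flow hardly improves. Its net inflow, after smoothing, is then nearly a height function, and Lemma~\ref{poincare} turns it into an exact one.

We first check that smoothing almost preserves locality. Fix $t\in(0,1]$. Let $K$ be a $k$-local arc function, and let $j>k$. Define $S_t^{(j)}K$ in the same way as $S_tK$, except that in direction $v$ we run the dynamics of $G[B_j(v)]-N[v]$ from the initial set $A\cap B_j(v)$. Then $S_t^{(j)}K$ is $j$-local. We claim that
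\begin{equation}\label{eq:speed}
\|S_tK-S_t^{(j)}K\|_\infty\leq\frac{2b_j\|K\|_\infty}{(j-k)!}.
\end{equation}
To see this, run the two dynamics with the same clocks. A vertex of $B_j(v)$ can first come to disagree only when its clock rings, and only if it has a neighbour which disagreed earlier or lies outside $B_j(v)$. So a disagreement in $B_k(v)$ at time $t$ requires a path of $j-k$ vertices, ending in $B_k(v)$, whose clocks ring in order before time $t$. There are at most $b_k\Delta^{j-k}\leq b_j$ such paths. Each succeeds with probability at most $1/(j-k)!$, which proves~\eqref{eq:speed}.

Note also that, by Lemma~\ref{smooth}(i), a $k$-local arc function $K$ satisfies
\begin{equation}\label{eq:localdiv}
\|\delta K\|^2\leq(\Delta+2+4b_k)\,n\,\|K\|_\infty^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $\Phi_R$ be the maximum of $\Phi$ over the compact set $\mathcal{J}_R(G)$. It is non-decreasing in $R$, and $0\leq\Phi_R\leq\sigma^2(G)\leq n/4$. Let $t\in(0,1]$ and $\theta>0$ be small constants to be chosen later, and put $x=(\Delta+2+1/t)^{-1}$.

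Fix $R$, let $J\in\mathcal{J}_R(G)$ attain $\Phi_R$, and put $g=\delta J$. Multiplying $J$ by a constant in $[0,1]$ cannot increase its value. So $\ip{J}{1}\geq\|g\|^2$, and hence
\begin{equation}\label{eq:gnorm}
\|g\|^2\leq\Phi_R .
\end{equation}
Define arc functions
\[
\xi=1-\nabla g,\qquad e=(S_t\xi)_+,\qquad K=S_te .
\]
By~\eqref{eq:localgrad}, $\xi$ is $2R$-local, and all three are bounded in absolute value by $M=1+2Rb_R$. The function $K$ is a flow. We have $\ip{K}{\xi}=\ip{e}{S_t\xi}=\|e\|^2$, and Lemma~\ref{smooth}(ii) gives $\|\delta K\|^2\leq\|e\|^2/x$. So~\eqref{eq:variation} gives
\begin{equation}\label{eq:gain}
\Phi(J+xK)\geq\Phi_R+x\|e\|^2 .
\end{equation}

We now replace $K$ by a local flow. For $m\geq2R$ let
\[
K^{(m)}=S_t^{(3m)}\big((S_t^{(2m)}\xi)_+\big).
\]
This flow is $3m$-local and bounded by $M$. Two applications of~\eqref{eq:speed} give $\|K-K^{(m)}\|_\infty\leq4Mb_{3m}/m!$. Write $K-K^{(m)}=\sum_{i\geq m}(K^{(i+1)}-K^{(i)})$ and apply~\eqref{eq:localdiv} to each term. Since $i!$ grows faster than any exponential, we see that
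\[
\|K-K^{(m)}\|_\infty\to0\quad\text{and}\quad\|\delta(K-K^{(m)})\|/\sqrt n\to0\quad\text{as }m\to\infty,
\]
at a rate depending only on $\Delta$ and $R$. By~\eqref{eq:variation}, some $m=m(\Delta,R,t,\theta)$ therefore satisfies $\Phi(J+xK^{(m)})\geq\Phi(J+xK)-\theta n$. Put $R'=\max(3m,R+M)$. Then $J+xK^{(m)}\in\mathcal{J}_{R'}(G)$, and~\eqref{eq:gain} gives
\begin{equation}\label{eq:plateau}
x\|e\|^2\leq\Phi_{R'}-\Phi_R+\theta n .
\end{equation}

Start from $R=1$ and iterate the map $R\mapsto R'$, which does not depend on $G$. Within $\lceil1/\theta\rceil$ steps we reach some $R$ with $\Phi_{R'}-\Phi_R\leq\theta n$. For this $R$, \eqref{eq:plateau} gives $\|e\|^2\leq2\theta n/x$. Since $S_t1=1$, we have
\[
1-\nabla P_tg=S_t\xi+(S_t\nabla g-\nabla P_tg).
\]
Lemma~\ref{smooth}(iii) then shows that $\|(1-\nabla P_tg)_+\|\leq\|e\|+2(\Delta+2)\sqrt t\,\|g\|$. Apply~\eqref{eq:repair} with $h_0=P_tg$, and use $\|P_tg\|\leq\|g\|$ and~\eqref{eq:gnorm}. We get
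\[
\sigma(G)\leq\sqrt{\Phi_R}+\Big(\sqrt{2\theta/x}+(\Delta+2)\sqrt t\Big)\sqrt n .
\]
Choose first $t$ and then $\theta$ so that the bracket is at most $\varepsilon$. Since $\sigma(G)+\sqrt{\Phi_R}\leq\sqrt n$, it follows that $\sigma^2(G)-\Phi_R\leq\varepsilon n$. The radius $R$ is bounded in terms of $\Delta$ and $\varepsilon$, and the classes $\mathcal{J}_R(G)$ increase with $R$. This proves the lemma, and with it Theorem~\ref{main}.
\end{proof}

\section{Graphs of small degree}\label{sec:small}

\subsection{Decay of correlations}

\begin{definition}
A class of graphs of bounded degree is \emph{mixing} if there are constants $\gamma>0$ and $C_0,C_1,\ldots$ such that the following holds for every graph in the class, every vertex $v$, and all $k\geq0$ and $j\geq1$. Conditioning on an event determined by $A\setminus B_{k+j}(v)$ changes the law of $A\cap B_k(v)$ by at most $C_ke^{-\gamma j}$ in total variation.
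\end{definition}

\begin{lemma}\label{mixing}
If the graphs $G_n$ form a mixing class, then
\[
s(G_n)=(1+o(1))\frac{|Q(G_n)|}{\sqrt{2\pi\sigma^2(G_n)}} .
\]
\end{lemma}
\begin{proof}
If the degrees are at most $\Delta$, then Theorem~\ref{main} applies with $\alpha=1/(\Delta+1)$. In its proof take $D\geq\Delta$, so that there is only one $D$-cell. Then $nY$ is a sum over vertices $v$ of bounded terms, the term for $v$ being determined by $A\cap B_{2R}(v)$. The covariance of two terms tends to zero with the distance between their vertices, and balls of fixed radius have bounded size. So $\Var Y\to0$, and the limit variable $Y$ is constant.

Hence $W\leq(2\pi\E Y)^{-1/2}$. Letting $c\to0$ in~\eqref{eq:moments} and~\eqref{eq:master} gives $w\leq(2\pi\varsigma^2)^{-1/2}$. The reverse inequality is Theorem~\ref{main}(ii).
\end{proof}

We use two known results. Both are proved for the hard-core model at fugacities below $(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. For $\Delta=5$ this threshold is $256/243$, so they apply to the uniform measure, which has fugacity $1$.
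\begin{itemize}
\item The graphs of maximum degree at most $5$ form a mixing class. This is the strong spatial mixing theorem of Weitz~\cite{Weitz}, applied to the vertices of $B_k(v)$ one at a time.
\item For these graphs $\Var|A|=\Theta(n)$, and $|A|$ satisfies a local central limit theorem (Jain, Perkins, Sah and Sawhney~\cite{JPSS}). In particular,
\begin{equation}\label{eq:lclt}
\lay(G)=(1+o(1))\frac{|Q(G)|}{\sqrt{2\pi\Var|A|}} .
\end{equation}
\end{itemize}

\subsection{Proof of Theorem~\ref{small degree}}

Part (i) follows from Lemma~\ref{mixing}, \eqref{eq:lclt} and the bound $\sigma^2(G_n)=\Omega(n)$ of Lemma~\ref{crude}.

For (ii), note that a member $J$ of $\mathcal{J}_R(G)$ is given by a \emph{rule}, which assigns a number in $[0,R]$ to each of finitely many isomorphism types. By~\eqref{eq:localgrad},
\[
\frac{\Phi(J)}{n}=\frac1n\sum_v\E\big[\one_{\{v\in\fr(A)\}}J_v\,(2-\nabla_v\delta J)\big]
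\]
is an average of expectations of bounded functions of $A\cap B_{2R}(v)$. By mixing, each expectation changes by an amount tending to zero with $j$ if we compute it in $G[B_{2R+j}(v)]$ instead of $G$. This is uniform in the graph and in the rule. So $\Phi(J)/n$ converges along $(G_n)$, uniformly over rules, to a limit determined by the limiting distributions of balls. The same is then true of $\Phi_R/n$. By Lemma~\ref{local} it is true of $\sigma^2(G_n)/n$, and (ii) follows from (i).

For (iii), let $r(A)=|A|$ and put $J(t)=\nabla\int_0^tP_\tau r\,d\tau$. By~\eqref{eq:commute},
\[
J(0)=0,\qquad\frac{dJ}{dt}=1+(\Lambda-2-\mathsf N)J .
\]
Consider the box of arc functions with values in $[0,1/2]$. On this box $0\leq\mathsf NJ\leq1$, because degrees are at most $2$. On an arc where $J=0$ we have $\Lambda J\geq0$, so $dJ/dt\geq0$. On an arc where $J=1/2$ we have $\Lambda J\leq0$, so $dJ/dt\leq0$. The box is therefore invariant, and each $J(t)$ is a flow.

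As $t\to\infty$ we have $\delta J(t)=r-P_tr\to r-\E r$. Also $\ip{J(t)}{1}=\ip{\delta J(t)}{r}\to\Var r$. So $\Phi(J(t))\to\Var r$, and~\eqref{eq:duality} gives $\sigma^2(G)=\Var|A|$. \qed

\section{Vertex-transitive graphs}\label{sec:transitive}

There is a simple obstruction to Conjecture~\ref{conj}: a maximal independent set lying below a largest layer can be added to that layer. For example, replace each vertex of $C_6$ by a copy of $K_5$, and each edge by a complete bipartite graph. The non-empty layers above $\emptyset$ have sizes $30$, $225$ and $250$, and $75$ of the independent pairs are maximal. So $s(G)\geq325$. We now use a local form of this obstruction to gain a constant factor in lattices.

\subsection{The square torus and the cube of a cycle}

Let $G$ be $C_m\square C_m$ with $n=m^2$, or $C_n^3$. Its degree $\Delta$ is $4$ or $6$ respectively. Put $\rho=\Prob(v\in A)$, which does not depend on $v$.

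Both classes are mixing and satisfy~\eqref{eq:lclt}. For the torus this was recalled in Section~\ref{sec:small}. For $C_n^3$, we have $\sum_Az^{|A|}=\operatorname{tr}\mathsf T_z^n$, where $\mathsf T_z$ is the transfer matrix which records whether the last chosen vertex is at distance $0$, $1$, $2$ or at least $3$. For $z>0$ this matrix is primitive, with characteristic polynomial $x^4-x^3-z$. Mixing follows from the Perron--Frobenius theorem. Since $C_n^3$ is claw-free, $\sum_Az^{|A|}$ has only real roots~\cite{CS}. As $\Var|A|\geq\sigma^2(G)\to\infty$, the local limit theorem for such polynomials~\cite{Bender} gives~\eqref{eq:lclt}.

\begin{lemma}\label{density}
There is $c_0>0$ such that $(\Delta+1)\rho\geq1+c_0$ in both cases, for all large $n$.
\end{lemma}
\begin{proof}
For $C_n^3$, differentiate the largest eigenvalue of $\mathsf T_z$ at $z=1$. This gives $\rho\to1/(x^3+4)$, where $x>1$ solves $x^4=x^3+1$. Since $x<1.4$, we have $x^3<3$, so the limit exceeds $1/7$.

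For the torus we use the method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}. Condition on $A\setminus N[v]$, and let $j$ be the number of neighbours of $v$ which have no neighbour in this set. Then $A\cap N[v]$ is either $\{v\}$ or a subset of these $j$ vertices, and all $1+2^j$ possibilities are equally likely. So the conditional mean of $4\cdot\one_{\{v\in A\}}+|A\cap N(v)|$ is
\[
\frac{4+j2^{j-1}}{1+2^j}=2,\ \frac53,\ \frac85,\ \frac{16}{9},\ \frac{36}{17}\qquad\text{for }j=0,1,2,3,4 .
\]
The unconditional mean is $8\rho$. We have $j=4$ when $A$ misses the eight vertices at distance $2$ from $v$, which happens with probability at least $2^{-8}$. Hence $8\rho\geq\frac85+2^{-8}\big(\frac{36}{17}-\frac85\big)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{transitive}]
Let $k$ be a large constant divisible by $5$, and let $n$ be much larger. Define an independent set $\Pi$ in the two cases by
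\[
\Pi=\{(i,j)\in[k]^2:\ i+2j\equiv0\!\!\pmod5\}\qquad\text{and}\qquad\Pi=\{7,14,\ldots,7k\}.
\]
The closed neighbourhoods of the vertices of $\Pi$ are disjoint. Their union $N[\Pi]$ contains the square $[2,k-1]^2$ in the torus, and is an interval in the cycle. We have
\[
\Cov(\one_{\{\Pi\subseteq A\}},|A|)=\Prob(\Pi\subseteq A)\sum_v\big(\Prob(v\in A\mid\Pi\subseteq A)-\rho\big).
\]
By Lemma~\ref{density}, the vertices of $N[\Pi]$ contribute $|\Pi|(1-(\Delta+1)\rho)\leq-c_0|\Pi|$ to the sum. By mixing, the remaining vertices contribute $O(k)$ in the torus, where $|\Pi|=k^2/5$. They contribute $O(1)$ in the cycle, where $|\Pi|=k$. Also $\Prob(\Pi\subseteq A)\geq2^{-|N[\Pi]|}$. So we can fix $k$ such that the covariance is at most $-c_1$, for some $c_1>0$ independent of $n$.

Let $h(A)$ be the number of translates of $\Pi$ contained in $A$. By symmetry, $\Cov(h,|A|)\leq-c_1n$. Mixing and the polynomial growth of balls give $\Var h=O(n)$ and $\Var|A|=O(n)$.

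The function $h$ is increasing, so $|A|+xh$ is a height function for every $x\geq0$. Taking $x$ to be a small positive constant, we get
\[
\sigma^2(G)\leq\Var|A|-2xc_1n+x^2\Var h\leq(1-c_2)\Var|A|
\]
for some constant $c_2>0$. By Theorem~\ref{main}(ii) and~\eqref{eq:lclt}, it follows that $s(G)/\lay(G)\geq(1-c_2)^{-1/2}-o(1)$.
\end{proof}

\subsection{Unbounded ratios}

\begin{proof}[Proof of the second part of Theorem~\ref{transitive}]
Let $a$ be large and put $d=\lceil2^{a+1}/a\rceil$. Let $H$ be the complement of the Cartesian product $K_a\square K_{d,d}$. It is vertex-transitive. Its independent sets are of two kinds: the subsets of $2d$ disjoint sets of size $a$, and $ad^2$ further pairs. As $a\to\infty$, each kind makes up $1/2+o(1)$ of $Q(H)$. So the size of a random independent set of $H$ has variance $V=(1+o(1))a^2/16$.

Give the sets of the first kind height $|A|$, and give the further pairs height $a/2$. For $a\geq4$ this is a height function $f$, and
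\[
\sigma^2(H)\leq\E(f-a/2)^2\leq\frac{2d\cdot2^a\cdot a/4}{|Q(H)|}\leq\frac a2 .
\]

Let $G$ consist of $t$ disjoint copies of $H$, where $a$ is fixed and $t\to\infty$. Then $G$ is vertex-transitive, and $\sigma^2(G)\leq ta/2$. The local limit theorem for sums of independent, identically distributed integer variables gives~\eqref{eq:lclt} with $\Var|A|=tV$. By Theorem~\ref{main}(ii),
\[
\liminf_{t\to\infty}\frac{s(G)}{\lay(G)}\geq\sqrt{2V/a},
\]
and the right-hand side tends to infinity with $a$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Computing the width}

The constant $\sigma^2(G)$ is defined by a quadratic programme with $|Q(G)|$ variables. For maximum degree at most $5$, however, the proof of Theorem~\ref{small degree}(ii) computes $\sigma^2(G)/n$ to any fixed accuracy from the frequencies of balls of bounded radius. Weitz~\cite{Weitz} gave a polynomial-time approximation scheme for $|Q(G)|$ in this range. So for each fixed $\varepsilon>0$, the width of $Q(G)$ can be approximated within a factor of $1+\varepsilon$ in time polynomial in $n$.

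Here the degree bound is sharp unless $\mathrm{NP}=\mathrm{RP}$. Indeed $|Q(G)|/(n+1)\leq s(G)\leq|Q(G)|$. Approximating the width of many disjoint copies of $G$ would therefore give a fully polynomial approximation scheme for $|Q(G)|$. Sly~\cite{Sly} showed that no such scheme exists for maximum degree $6$ unless $\mathrm{NP}=\mathrm{RP}$.

\subsection{What remains open}

Our results are asymptotic, and we have not obtained a useful rate of convergence. In particular, they do not decide for which graphs $s(G)$ and $\lay(G)$ are exactly equal.

Lemmas~\ref{poincare} and~\ref{cells} hold for all graphs. However, the error in Lemma~\ref{cells} is linear in $n$, and this is too large when the independence number is $o(n)$.

\begin{question}
Is there an absolute constant $C$ such that $s(G)\leq C\sli(G)$ for every graph $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alekseev}
V.~B. Alekseev, On the number of monotone $k$-valued functions (in Russian), \emph{Problemy Kibernet.} 28 (1974), 5--24.

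\bibitem{Bender}
E.~A. Bender, Central and local limit theorems applied to asymptotic enumeration, \emph{J. Combin. Theory Ser. A} 15 (1973), 91--111.

\bibitem{BCDP}
A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006), 222--258.

\bibitem{CS}
M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph, \emph{J. Combin. Theory Ser. B} 97 (2007), 350--357.

\bibitem{CFK}
G. Cohen, E. Fachini and J. K\"orner, Skewincidence, \emph{IEEE Trans. Inform. Theory} 57 (2011), 7313--7316.

\bibitem{CJ}
F. Comets and M. Jan\v{z}ura, A central limit theorem for conditionally centred random fields with an application to Markov fields, \emph{J. Appl. Probab.} 35 (1998), 608--621.

\bibitem{DJPR}
E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

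\bibitem{DF}
D.~E. Daykin and P. Frankl, Inequalities for subsets of a set and KLYM posets, \emph{SIAM J. Algebraic Discrete Methods} 4 (1983), 67--69.

\bibitem{Engel86}
K. Engel, Optimal representations of partially ordered sets and a limit Sperner theorem, \emph{European J. Combin.} 7 (1986), 287--302.

\bibitem{Engel97}
K. Engel, \emph{Sperner Theory}, Cambridge University Press, 1997.

\bibitem{FR}
V. Falgas-Ravry, Sperner's problem for $G$-independent families, \emph{Combin. Probab. Comput.} 24 (2015), 528--550; arXiv:1302.6039.

\bibitem{FF}
Y. Fei and R. Ferreira Pinto Jr., On the spectral expansion of monotone subsets of the hypercube, in \emph{Proceedings of APPROX/RANDOM}, 2025.

\bibitem{JPSS}
V. Jain, W. Perkins, A. Sah and M. Sawhney, Approximate counting and sampling via local central limit theorems, in \emph{Proceedings of the 54th ACM Symposium on Theory of Computing}, 2022.

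\bibitem{KW}
D.~J. Kleitman and K.~J. Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{Markstrom}
K. Markstr\"om, Problem collection from the IML programme: Graphs, Hypergraphs, and Computing, arXiv:1511.00270.

\bibitem{Sly}
A. Sly, Computational transition at the uniqueness threshold, in \emph{Proceedings of the 51st IEEE Symposium on Foundations of Computer Science}, 2010, 287--296.

\bibitem{Sperner}
E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

\bibitem{Weitz}
D. Weitz, Counting independent sets up to the tree threshold, in \emph{Proceedings of the 38th ACM Symposium on Theory of Computing}, 2006, 140--149.

\end{thebibliography}

\end{document}
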